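\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\id}{{\rm id}}
\newcommand{\GK}{{\rm GKdim}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oH}{\overline{H}}

\title[The Dixmier-Moeglin equivalence for quasitriangular Hopf algebras]
{The Dixmier-Moeglin equivalence for quasitriangular Hopf algebras of finite
Gelfand-Kirillov dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a finitely generated quasitriangular Hopf algebra of finite
Gelfand-Kirillov dimension over an algebraically closed field of characteristic
zero. We show that $H$ is noetherian, that its Gelfand-Kirillov dimension is an
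integer, and that for $P\in{\rm Spec}(H)$ we have
$$P~{\rm primitive}\iff P~{\rm rational}\iff P~{\rm locally~closed}.$$
This proves a conjecture of Bell and Leung for Hopf algebras whose module
category is braided, with no hypothesis on the coradical. We also give two
examples showing that a related conjecture of Brown and Stafford extends neither
to non-pointed Hopf algebras nor to positive characteristic, which answers a
question of Bell, Brown and Stafford.
\end{abstract}

\maketitle

\section{Introduction}
The simple modules of a noetherian algebra can rarely be classified, but it is
often possible to recognize their annihilators, the primitive ideals, among all
prime ideals. The model for such results is the theorem of Dixmier
\cite{Dixmier} and Moeglin \cite{Moeglin} on enveloping algebras of
finite-dimensional complex Lie algebras. We recall that a prime ideal $P$ of a
noetherian $k$-algebra $A$ is \emph{rational} if the centre of the Goldie
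quotient ring of $A/P$ is algebraic over $k$. It is \emph{locally closed} if it
is not the intersection of the primes that properly contain it.

\begin{defn}\label{defn: DM}
{\em A noetherian algebra satisfies the \emph{Dixmier-Moeglin equivalence} if
the following conditions on a prime ideal $P$ always agree:
\begin{enumerate}
\item[($A$)] $P$ is primitive;
\item[($B$)] $P$ is rational;
\item[($C$)] $P$ is locally closed.
\end{enumerate}}
\end{defn}

The equivalence can fail for noetherian Hopf algebras \cite{Lor}, and it can
fail for noetherian algebras of finite Gelfand-Kirillov (GK) dimension
\cite{BLLM}. Bell and Leung proposed that the two hypotheses together suffice.

\begin{conj}[{\cite[Conjecture 1.3]{BL}}]\label{conj: BL}
Every finitely generated complex noetherian Hopf algebra of finite GK dimension
satisfies the Dixmier-Moeglin equivalence.
\end{conj}

They proved this for cocommutative Hopf algebras, unifying the theorem of
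Dixmier and Moeglin with that of Zalesski\u\i\ \cite{Zal} on nilpotent groups.
The conjecture is also known for many quantized coordinate rings \cite{GL}, for
Hopf Ore extensions of commutative Hopf domains \cite{BLM}, and for the double
of the Jordan plane \cite{BS}. In each of these cases one begins with an
explicit description of the algebra.

We recall that a Hopf algebra $H$ is \emph{quasitriangular} if there is an
invertible $R\in H\otimes H$ such that
$$R\Delta(h)R^{-1}=\Delta^{\rm op}(h),\quad (\Delta\otimes\id)(R)=R_{13}R_{23},
\quad (\id\otimes\Delta)(R)=R_{13}R_{12}$$
for all $h\in H$. Equivalently, the category of all $H$-modules is braided. If
$R_{21}R=1\otimes 1$ then $H$ is \emph{triangular}, and the cocommutative Hopf
algebras are those for which one can take $R=1\otimes 1$. Quasitriangular Hopf
algebras need not be pointed or semiprime; indeed, every finite-dimensional Hopf
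algebra embeds in one. Our main result is the following.

\begin{thm}\label{thm: main}
Let $k$ be an algebraically closed field of characteristic zero and let $H$ be a
quasitriangular Hopf $k$-algebra of finite GK dimension. Suppose that $H$ is
either finitely generated or noetherian. Then $H$ is both finitely generated and
noetherian, $\GK(H)$ is an integer, and $H$ satisfies the Dixmier-Moeglin
equivalence.
\end{thm}

We do not prove Conjecture \ref{conj: BL} in general. In particular, $R$ is
required to lie in the algebraic tensor product, so quantized enveloping
algebras at generic parameters are not covered.

Brown and Stafford \cite[Conjecture 5.5]{BS} conjectured that, for a noetherian
pointed Hopf algebra $H$ in characteristic zero, three conditions are
equivalent: finite GK dimension, the Dixmier-Moeglin equivalence, and the group
$G(H)$ of grouplike elements being nilpotent-by-finite. Bell, Brown and Stafford
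\cite{BBS} proved this for cocommutative $H$ with polycyclic-by-finite group and
finite-dimensional Lie algebra. In Section 2 we attach to every quasitriangular
Hopf algebra a Lie superalgebra $\cL$ and a group $\Gamma$, and these give the
corresponding statement in our setting.

\begin{thm}\label{thm: three}
Let $H$ be a quasitriangular Hopf algebra over an algebraically closed field of
characteristic zero. Suppose that $\cL$ is finite-dimensional and that $\Gamma$
is polycyclic-by-finite. Then $H$ is finitely generated and noetherian, and the
following are equivalent:
\begin{enumerate}
\item[$(1)$] $H$ has finite GK dimension;
\item[$(2)$] $H$ satisfies the Dixmier-Moeglin equivalence;
\item[$(3)$] $\Gamma$ is nilpotent-by-finite.
\end{enumerate}
\end{thm}

It is asked in \cite[Question 2.15]{BBS} whether the conjecture of Brown and
Stafford holds for arbitrary noetherian Hopf algebras over arbitrary fields. In
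Section 4 we show that it does not. One cannot replace $\Gamma$ by $G(H)$ in
Theorem \ref{thm: three}, and in positive characteristic the statement fails
even for a pointed cocommutative Hopf algebra. Neither example separates
conditions $(1)$ and $(2)$.

The proof of Theorem \ref{thm: main} goes as follows. The element $R_{21}R$
exhibits $H$ as an extension of a finite-dimensional algebra by a triangular
Hopf algebra. By work of Etingof and Gelaki \cite{EG}, the latter comes from a
cocommutative Hopf superalgebra after a Drinfeld twist. This twist need not lift
to $H$, but we show that it can be absorbed by passing to a matrix ring over
$H$. We obtain an algebra that is Morita equivalent to $H$ and is a finite free
module over a subalgebra whose prime factors are all homomorphic images of
cocommutative Hopf algebras. The theorem of Bell and Leung and a result of
Letzter then apply. The closest earlier work that we know is that of Chin and
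Krop \cite{CK}, who related the spectra of Lusztig's divided power algebras at
roots of unity to those of enveloping algebras.

Except in Proposition \ref{prop: charp}, the field $k$ is algebraically closed
of characteristic zero. We use Sweedler notation without the summation sign, and
refer to \cite{Mon} for Hopf algebras and to \cite{KL} for GK dimension.

\section{Quasitriangular Hopf algebras of polynomially bounded growth}
In this section we describe a quasitriangular Hopf algebra up to Morita
equivalence and we determine its growth. We shall use twice a theorem of Radford
\cite{Rad}: if $(H,R)$ is quasitriangular, then $R\in H_R\otimes H_R$ for some
finite-dimensional Hopf subalgebra $H_R$ of $H$.

We begin by producing a triangular quotient. The subalgebra $K$ below comes from
the Drinfeld map and is familiar in the finite-dimensional theory \cite{Sch}.
The proof of (i) dualizes an argument of Kreimer and Takeuchi \cite{KT}.

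\begin{lem}\label{lem: quotient}
Let $H$ be a quasitriangular Hopf algebra. There are a finite-dimensional
subalgebra $K$ of $H$ and a Hopf algebra surjection $\pi:H\to\oH$, with $\oH$
triangular, such that the coaction $\rho=(\id\otimes\pi)\Delta$ has the
following properties:
\begin{enumerate}
\item[(i)] the right $\oH$-comodule $H$ is a direct summand of a direct sum of
copies of $\oH$;
\item[(ii)] if $V$ is a subcoalgebra of $H$ and $\rho(h)\in H\otimes\pi(V)$,
then $h\in KV$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $Q=R_{21}R$ and let $K$ be the subalgebra generated by the elements
$(f\otimes\id)(Q)$ with $f\in H^*$. Then $K\subseteq H_R$. Since
$(\id\otimes\Delta)(Q)=R_{21}Q_{13}R_{12}$, we have
$\Delta(K)\subseteq H_R\otimes K$. Since $Q$ commutes with $\Delta(H)$, we have
$$(1\otimes h_{(1)})\,Q\,(1\otimes S(h_{(2)}))
=(S(h_{(1)})\otimes 1)\,Q\,(h_{(2)}\otimes 1),$$
and so $K$ is stable under the left adjoint action of $H$.

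Put $K^+=K\cap\ker\epsilon$. The identity $hc=(h_{(1)}cS(h_{(2)}))h_{(3)}$ shows
that $K^+H$ is a two-sided ideal. For $c\in K^+$ we have
$\Delta(c)\in c\otimes 1+H\otimes K^+$, and hence also $S(c)\in HK^+$. Thus
$K^+H$ is a Hopf ideal, and we let $\oH=H/K^+H$. On $K$ the map $\pi$ agrees
with $\epsilon$. It follows that $\rho(c)=c\otimes 1$ for $c\in K$ and that
$(\pi\otimes\pi)(Q)=1\otimes 1$. In particular, $\oH$ is triangular.

By a theorem of Skryabin \cite[Theorem 6.1]{Skr}, a one-sided coideal subalgebra
of a finite-dimensional Hopf algebra is Frobenius. Hence there are
$\phi\in K^*$ and $x_i,y_i\in K$ such that, for all $c\in K$,
$$\sum_i\phi(cx_i)y_i=c\qquad{\rm and}\qquad
\sum_i cx_i\otimes y_i=\sum_i x_i\otimes y_ic.$$
We extend $\phi$ linearly to $H$ and define $r:H\otimes\oH\to H$ by
$$r(a\otimes\pi(h))=\sum_i\phi\big(aS(h_{(1)})x_i\big)\,y_ih_{(2)}.$$
To see that $r$ is well defined, replace $h$ by $ch$ with $c\in K^+$. Since
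$c_{(2)}\in K$, the right-hand side becomes
$$\sum_i\phi\big(aS(h_{(1)})S(c_{(1)})c_{(2)}x_i\big)\,y_ih_{(2)}=0.$$
Because $\rho(y_i)=y_i\otimes 1$, the map $r$ is colinear for the coaction
$\id\otimes\Delta$ on $H\otimes\oH$. So is $\rho$, and
$r(\rho(h))=\sum_i\phi(x_i)y_ih=h$. This gives (i). It also gives (ii), since
$r(H\otimes\pi(V))\subseteq KV$.
\end{proof}

We recall that a \emph{twist} for a Hopf algebra $D$ is an invertible
$J\in D\otimes D$ with
$$J_{12}(\Delta\otimes\id)(J)=J_{23}(\id\otimes\Delta)(J),\qquad
(\epsilon\otimes\id)(J)=(\id\otimes\epsilon)(J)=1.$$
The algebra $D$ with coproduct $J\Delta(\cdot)J^{-1}$ is again a Hopf algebra,
denoted by $D^J$. If $J=\sum J'\otimes J''$, then $\sum J'S(J'')$ is invertible
\cite[Theorem 2.3.4]{Maj}. The next statement is a combination of known results.

\begin{prop}\label{prop: triangular}
Let $\oH$ be a triangular Hopf algebra. There are a finite-dimensional Hopf
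subalgebra $D$ and a twist $J\in D\otimes D$ such that $T=\oH^J$ has the
following form. As an algebra, $T=U(\cL)\# k[\Gamma]$, where
$\cL=\cL_0\oplus\cL_1$ is a Lie superalgebra on which the group $\Gamma$ acts by
automorphisms. There is $u\in\Gamma$ such that
$$\Delta_T(g)=g\otimes g\quad(g\in\Gamma),\qquad
\Delta_T(x)=x\otimes 1+u^i\otimes x\quad(x\in\cL_i).$$
In particular, $T$ is pointed and has bijective antipode.
\end{prop}
\begin{proof}
Let $D$ be given by Radford's theorem. Etingof and Gelaki \cite{EG}, using
\cite{AEG} and Deligne's theorem \cite{Del}, showed that every
finite-dimensional triangular Hopf algebra can be twisted so that its $R$-matrix
becomes
$$R_u=\tfrac12(1\otimes 1+1\otimes u+u\otimes 1-u\otimes u),$$
where $u$ is grouplike and $u^2=1$. Let $J$ be such a twist for $D$. It is also
a twist for $\oH$, and $(T,R_u)$ is triangular.

We grade $T$ by the eigenvalues $\pm1$ of conjugation by $u$. By
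\cite[\S\S 3.1--3.3]{AEG}, the algebra $T$ is then a cocommutative Hopf
superalgebra for a coproduct $\Delta'$ such that
$$\Delta_T(h)=\Delta'_0(h)-(-1)^{|h|}(u\otimes 1)\Delta'_1(h)$$
for homogeneous $h$. Here $\Delta'_i(h)$ is the component of $\Delta'(h)$ whose
second tensor factor has parity $i$. By Kostant's theorem
\cite[Theorem 3.3]{Kos}, a cocommutative Hopf superalgebra is the smash product
of the enveloping algebra of its primitive elements with the group algebra of
its grouplike elements. The result follows.
\end{proof}

From now on we fix a quasitriangular Hopf algebra $H$ and choose $K$, $\oH$,
$D$, $J$, $T$, $\cL$ and $\Gamma$ as above. Theorem \ref{thm: three} applies to
any such choice. Twisting does not change the multiplication, so $T$ and
$k[\Gamma]$ are homomorphic images of the algebra $H$.

If $\Lambda$ is a right $T$-comodule algebra with coaction $\delta$ and $C$ is a
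subspace of $T$, we write
$$\Lambda(C)=\{a\in\Lambda\colon\delta(a)\in\Lambda\otimes C\},\qquad
\Lambda_g=\{a\in\Lambda\colon\delta(a)=a\otimes g\}\quad(g\in\Gamma).$$
The map $\rho$ need not be a coaction of $T$. The next proposition repairs this.
The method is an analogue for coactions of the stabilization trick of Packer and
Raeburn \cite{PR}, and it uses the twisted dual algebra introduced by Movshev
\cite{Mov}. We recall that a finite-dimensional algebra is \emph{basic} if its
simple modules are one-dimensional.

\begin{prop}\label{prop: Morita}
The algebra $H$ is Morita equivalent to a right $T$-comodule algebra $\Lambda$
such that:
\begin{enumerate}
\item[(i)] $\Lambda$ is an injective $T$-comodule;
\item[(ii)] $\Lambda_1$ is a finite-dimensional basic algebra;
\item[(iii)] for every $g\in\Gamma$, the space $\Lambda_g$ contains a unit $w_g$
of $\Lambda$.
\end{enumerate}
\end{prop}
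\begin{proof}
The twist equation says that $D$ is a coalgebra for the coproduct
$d\mapsto J\Delta(d)$. We embed its dual algebra in a matrix algebra $M=M_n(k)$
by the regular representation. Let $\{d_i\}$ be a basis of $D$, let $\{d^i\}$ be
the dual basis, and put $W=\sum_i d^i\otimes d_i\in M\otimes D$. Then
\begin{equation}\label{eq: W}
W_{12}W_{13}=J_{23}(\id\otimes\Delta)(W),\qquad(\id\otimes\epsilon)(W)=1.
\end{equation}
Applying $a\otimes b\mapsto aS(b)$ to the last two tensor factors gives
$W\cdot(\id\otimes S)(W)=1\otimes\sum J'S(J'')$. Hence $W$ is a unit of the
finite-dimensional algebra $M\otimes D$.

For a right $\oH$-comodule $X$, we define
$\delta:M\otimes X\to M\otimes X\otimes T$ by
$$\delta(m\otimes x)=W_{13}\,(m\otimes x_{(0)}\otimes x_{(1)})\,W_{13}^{-1}.$$
By Equation (\ref{eq: W}), this map is counital, and both
$(\delta\otimes\id)\delta$ and $(\id\otimes\id\otimes\Delta_T)\delta$ send
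$m\otimes x$ to
$$W_{13}W_{14}\,(m\otimes x_{(0)}\otimes x_{(1)}\otimes x_{(2)})\,
W_{14}^{-1}W_{13}^{-1}.$$
Thus $X\mapsto M\otimes X$ is a functor from $\oH$-comodules to $T$-comodules,
and it preserves direct sums. When $X=\oH$, the same computation shows that
$z\mapsto WzW^{-1}$ is an isomorphism from $M\otimes X$ onto the cofree comodule
$(M\otimes T,\id\otimes\Delta_T)$. By Lemma \ref{lem: quotient}(i), we see that
$E:=M\otimes H$ is an injective $T$-comodule. Its coaction is an algebra map, so
$E$ is a $T$-comodule algebra.

If $a\in E_1$ then
$(\id\otimes\rho)(a)=W_{13}^{-1}(a\otimes 1)W_{13}\in E\otimes D$. Since
$D\subseteq\pi(V)$ for some finite-dimensional subcoalgebra $V$ of $H$, Lemma
\ref{lem: quotient}(ii) shows that $E_1$ is finite-dimensional.

We next claim that $E_{g^{-1}}E_g=E_1$ for all $g\in\Gamma$. The $d^i$ are
linearly independent, so $(M\otimes 1)W(M\otimes 1)=M\otimes D$, which contains
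$1\otimes 1$. Also $(H\otimes 1)\rho(H)=H\otimes\oH$. Therefore
$$(E\otimes 1)\delta(E)=(E\otimes 1)\,W_{13}\,(M\otimes\rho(H))\,W_{13}^{-1}
=E\otimes T.$$
In particular, there are $a_j,b_j\in E$ with
$\sum_j(a_j\otimes 1)\delta(b_j)=1\otimes g$. By injectivity there is a colinear
map $\gamma:T\to E$ with $\gamma(1)=1$. Using Sweedler notation for $\delta$,
and writing $S$ for the antipode of $T$, we put
$$p(b)=b_{(0)}\gamma\big(S(b_{(1)})g\big),\qquad
q(a)=\gamma\big(S^{-1}(a_{(1)}g)\big)a_{(0)}.$$
Colinearity of $\gamma$ and the antipode axioms give $p(b)\in E_g$ and
$q(a)\in E_{g^{-1}}$. The elements $c_j=a_jp(b_j)$ have sum $\gamma(S(g)g)=1$,
and so
$$\sum_j q(a_j)p(b_j)=\sum_j\gamma\big(S^{-1}(c_{j(1)})\big)c_{j(0)}=1.$$
This proves the claim.

Finally, choose an idempotent $e\in E_1$ such that $E_1eE_1=E_1$ and $eE_1e$ is
basic, and let $\Lambda=eEe$. This comodule algebra is Morita equivalent to $H$.
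It is a direct summand of the comodule $E$, and $\Lambda_g=eE_ge$. Hence (i) and
(ii) hold. Moreover,
$$\Lambda_{g^{-1}}\Lambda_g=eE_{g^{-1}}(E_1eE_1)E_ge=\Lambda_1$$
for all $g$, so each $\Lambda_g$ is an invertible $\Lambda_1$-bimodule.
Tensoring with it permutes the indecomposable projective modules, each of which
occurs exactly once in the basic algebra $\Lambda_1$. Thus $\Lambda_g$ is a free
right $\Lambda_1$-module on one generator $w$. From
$\Lambda_g\Lambda_{g^{-1}}=\Lambda_1$ we obtain $w'\in\Lambda_{g^{-1}}$ with
$ww'=1$. Then $w(1-w'w)=0$, and freeness gives $w'w=1$. This proves (iii).
\end{proof}

We now lift the Poincar\'e-Birkhoff-Witt (PBW) bases of $T$ to $\Lambda$. Take
$w_1=1$, and note that $\Lambda_g=v\Lambda_1=\Lambda_1v$ for every unit
$v\in\Lambda_g$. If $x\in\cL_i$ is nonzero, then $ku^i+kx$ is a right
subcomodule of $T$. By injectivity, the colinear map $u^i\mapsto w_{u^i}$
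extends to it. Hence there is $\widetilde{x}\in\Lambda$ with
\begin{equation}\label{eq: lift}
\delta(\widetilde{x})=\widetilde{x}\otimes 1+w_{u^i}\otimes x.
\end{equation}

By a \emph{word} we mean a formal product of elements of $\Gamma$ and nonzero
homogeneous elements of $\cL$. Its \emph{degree} is the number of factors from
$\cL$. A word $m$ determines an element of $T$. Replacing each $g$ by $w_g$ and
each $x$ by $\widetilde{x}$, it also determines an element $\widetilde{m}$ of
$\Lambda$. Let $F_n\subseteq T$ be the span of the words of degree at most $n$.

\begin{lem}\label{lem: PBW}
Let $T'$ be either $T$ or $U(\cL_0)\# k[N]$ for a subgroup $N$ of $\Gamma$. Let
$\mathcal{B}$ be a set of words such that, for each $n$, those of degree at most
$n$ form a basis of $F_n\cap T'$. Then
$\{\widetilde{m}\colon m\in\mathcal{B}\}$ is a basis of $\Lambda(T')$, both as a
left and as a right $\Lambda_1$-module, provided that all factors of these words
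lie in $T'$.
\end{lem}
\begin{proof}
Write $F'_n=F_n\cap T'$. If $m\in\mathcal{B}$ has degree $n$, then Proposition
\ref{prop: triangular} and Equation (\ref{eq: lift}) give
$$\Delta_T(m)\in g_m\otimes m+T\otimes F'_{n-1},\qquad
\delta(\widetilde{m})\in v_m\otimes m+\Lambda\otimes F'_{n-1},$$
where $g_m\in\Gamma$ and $v_m$ is a unit lying in $\Lambda_{g_m}$. For
$a\in\Lambda(F'_n)$, write $\delta(a)\equiv\sum c_m\otimes m$ modulo
$\Lambda\otimes F'_{n-1}$, with $m$ running over the words of degree $n$ in
$\mathcal{B}$. Coassociativity gives $\delta(c_m)=c_m\otimes g_m$. Thus
$a\mapsto(c_m)$ is a $\Lambda_1$-bimodule map from $\Lambda(F'_n)$ to
$\bigoplus_m\Lambda_{g_m}$ with kernel $\Lambda(F'_{n-1})$. It takes the
elements $\widetilde{m}$ of degree $n$ to a left and right basis of the target.
The result follows by induction on $n$, starting from $\Lambda(0)=0$.
\end{proof}

\begin{prop}\label{prop: growth}
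The following hold:
\begin{enumerate}
\item[(i)] $\GK(H)=\GK(T)$, and $H$ is finitely generated if $T$ is;
\item[(ii)] if $H$ has finite GK dimension and is finitely generated or
noetherian, then $\cL$ is finite-dimensional and $\Gamma$ is finitely generated
and nilpotent-by-finite;
\item[(iii)] if $\cL$ and $\Gamma$ are as in the conclusion of {\rm (ii)}, then
$\GK(H)=\dim\cL_0+\GK(k[\Gamma])$, which is an integer.
\end{enumerate}
\end{prop}
\begin{proof}
Let $C$ be a finite-dimensional subcoalgebra of $T$. Since $T$ is pointed, $C$
has a chain of left coideals $C_j$ with one-dimensional quotients. As in the
proof of Lemma \ref{lem: PBW}, each $\Lambda(C_j)/\Lambda(C_{j-1})$ embeds in
some $\Lambda_g$. Hence $\dim\Lambda(C)\le\dim\Lambda_1\cdot\dim C$. Every
finite-dimensional subspace of $\Lambda$ lies in some $\Lambda(C)$, and
$\Lambda(C)^n\subseteq\Lambda(C^n)$. Since GK dimension is a Morita invariant,
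we get
$$\GK(H)=\GK(\Lambda)\le\GK(T)\le\GK(H).$$
If $T$ is finitely generated, choose a finite-dimensional subcoalgebra $V$ of
$H$, containing $1$, whose image generates $\oH$. By Lemma
\ref{lem: quotient}(ii) we have $H=\bigcup_n KV^n$. This proves (i).

In (ii), the hypotheses on $H$ pass to its homomorphic images $T$ and
$k[\Gamma]$. In either case $\Gamma$ is finitely generated, and it is
nilpotent-by-finite by Gromov's theorem \cite{Gro}. By the PBW theorem,
$\dim\cL_0\le\GK(T)<\infty$. Now $\cL_1$ is a module over
$U(\cL_0)\# k[\Gamma]$. If $X$ is a submodule, then the subalgebra
$U(\cL_0\oplus X)\# k[\Gamma]$ and the left ideal $T(\cL_0\oplus X)$ both meet
$\cL_1$ in $X$, again by the PBW theorem. So in either case the module $\cL_1$
is generated by a finite-dimensional subspace $X_0$.

Let $\Sigma$ be a finite symmetric generating set for $\Gamma$ containing $1$.
Put $V=k\Sigma+\cL_0+X_0$ and
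$$X_{j+1}=[\cL_0,X_j]+\sum_{g\in\Sigma}gX_jg^{-1},$$
so that $X_j\subseteq V^{2j+1}$. If $\cL_1$ were infinite-dimensional, the $X_j$
would increase strictly, and we could choose $x_j\in X_j\setminus X_{j-1}$. The
$2^n$ products $x_1^{e_1}\cdots x_n^{e_n}$ with $e_j\in\{0,1\}$ would then be
linearly independent elements of $V^{n(n+2)}$. This contradicts
$\GK(T)<\infty$, and (ii) follows.

In (iii), $T$ is a finite module over $U(\cL_0)\# k[\Gamma]$. This subalgebra is
generated by $(k+\cL_0)k\Sigma$, whose $n$-th power has dimension
$\dim(k+\cL_0)^n\cdot|\Sigma^n|$. By Bass's theorem \cite{Bass}, $|\Sigma^n|$
lies between two positive multiples of $n^d$ for some integer $d$. The result
now follows from (i).
\end{proof}

\section{$(A)\iff(B)\iff(C)$}
In this section we prove Theorems \ref{thm: main} and \ref{thm: three}. We first
record the results on the Dixmier-Moeglin equivalence that we use.

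\begin{thm}[Bell and Leung {\cite[Theorem 1.4]{BL}}]\label{thm: BL}
The Dixmier-Moeglin equivalence holds for every noetherian cocommutative Hopf
$k$-algebra of finite GK dimension.
\end{thm}

\begin{thm}[Letzter \cite{Let}]\label{thm: Letzter}
Let $A'\subseteq A$ be noetherian algebras of finite GK dimension, with $A$ free
of finite rank as a left and as a right $A'$-module. If $A'$ satisfies the
Dixmier-Moeglin equivalence, then so does $A$.
\end{thm}
\begin{proof}
Letzter shows that the implications $(A)\Rightarrow(B)$, $(B)\Rightarrow(A)$ and
$(A)\Rightarrow(C)$ pass from $A'$ to $A$; see \cite[Theorem 3.1]{BL}. By
noetherian induction, every prime of $A'$ is an intersection of locally closed
primes, and these are primitive. Thus $A'$ is a Jacobson ring. A module-finite
extension of a noetherian Jacobson ring is Jacobson \cite{CS}, and so
$(C)\Rightarrow(A)$ holds in $A$ as well.
\end{proof}

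For the next two results we assume that $\cL$ is finite-dimensional and that
$\Gamma$ is polycyclic-by-finite. The units $w_g$ normalize $\Lambda_1$, and
$w_gw_h\in\Lambda_1^{\times}w_{gh}$. Conjugation therefore defines an action of
$\Gamma$ on the finite set of maximal ideals of $\Lambda_1$. We choose a
subgroup $N$ of finite index that fixes all of them, and we take $N$ to be
nilpotent if $\Gamma$ is nilpotent-by-finite. We put
$$\Lambda'=\Lambda\big(U(\cL_0)\# k[N]\big),\qquad
\cM=\{a\in\Lambda\colon\delta(a)-a\otimes 1\in 1\otimes\cL_0\}.$$
Since $\delta$ is an algebra map, $\Lambda'$ is a subalgebra of $\Lambda$ and
$\cM$ is a Lie subalgebra. For the same reason,
$[\cM,\Lambda_1]\subseteq\Lambda_1$ and $w_g\cM w_g^{-1}=\cM$. By Equation
(\ref{eq: lift}) we have $\cM/\Lambda_1\cong\cL_0$, so $\cM$ is
finite-dimensional.

\begin{lem}\label{lem: free}
The algebra $\Lambda'$ is noetherian and is generated by $\cM$ and the $w_g$
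with $g\in N$. Moreover, $\Lambda$ is a free $\Lambda'$-module of finite rank on
each side.
\end{lem}
\begin{proof}
Fix ordered bases of $\cL_0$ and $\cL_1$. Let $y$ run over the ordered monomials
in the first, and let $x$ run over the finitely many ordered squarefree
monomials in the second. Lemma \ref{lem: PBW}, applied to the words $y$, shows
that $\Lambda(U(\cL_0))$ is generated by $\cM$. It is thus a homomorphic image
of $U(\cM)$, and so it is noetherian. Applied to the words $yg$ with $g\in N$,
the lemma gives
$$\Lambda'=\bigoplus_{g\in N}\Lambda(U(\cL_0))w_g.$$
This is a crossed product of a noetherian ring by a polycyclic-by-finite group,
and hence it is noetherian \cite[Theorem 1.5.12]{MR}.

Next let $t$ run over representatives of the cosets $tN$. The words $txyg$ with
$g\in N$ satisfy the hypothesis of Lemma \ref{lem: PBW} for $T'=T$. Comparing
right $\Lambda_1$-bases, we see that the elements $w_t\widetilde{x}$ form a
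basis of $\Lambda$ as a right $\Lambda'$-module. For the left side we compare
the words $gy$ and $gyxt$, with $t$ running over representatives of the cosets
$Nt$.
\end{proof}

The algebra $\Lambda'$ need not be a Hopf algebra, and the group generated by
the $w_g$ need not be nilpotent when $N$ is. The next result shows that these
difficulties disappear modulo a prime ideal.

\begin{prop}\label{prop: cover}
Suppose that $N$ is nilpotent and let $P\in{\rm Spec}(\Lambda')$. Then
$\Lambda'/P$ is a homomorphic image of a noetherian cocommutative Hopf algebra
of finite GK dimension. Consequently, $\Lambda'$ satisfies the Dixmier-Moeglin
equivalence.
\end{prop}
\begin{proof}
Let $I$ be a maximal ideal of $\Lambda_1$. It is normalized by $w_g$ for
$g\in N$, by the choice of $N$. It is also a minimal prime of $\Lambda_1$, so in
characteristic zero it is stable under all derivations of $\Lambda_1$
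\cite[Lemma 3.3.3]{DixBook}. In particular, $[\cM,I]\subseteq I$. By Lemma
\ref{lem: free}, $I\Lambda'=\Lambda'I$ is a two-sided ideal. Some product of
maximal ideals of $\Lambda_1$ is zero, so the corresponding product of ideals
$I\Lambda'$ is zero. Hence $P$ contains one of the ideals $I$. Since $\Lambda_1$
is basic, its image in $\Lambda'/P$ is $k$.

It follows that $g\mapsto w_g$ induces a group homomorphism
$N\to(\Lambda'/P)^{\times}/k^{\times}$. Let $G$ be the subgroup of
$(\Lambda'/P)^{\times}$ generated by the images of the $w_g$, as $g$ runs over a
finite generating set for $N$. Then $G$ is a central extension of a quotient of
$N$, so it is finitely generated and nilpotent. It acts by conjugation on the
image $\overline{\cM}$ of $\cM$. By Lemma \ref{lem: free}, the natural map
$$U(\overline{\cM})\# k[G]\longrightarrow\Lambda'/P$$
is surjective. Its source is a noetherian cocommutative Hopf algebra, and it has
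finite GK dimension by the count in the proof of Proposition
\ref{prop: growth}(iii). Each of the conditions $(A)$, $(B)$ and $(C)$ depends
only on the factor ring $\Lambda'/P$, so the last assertion follows from Theorem
\ref{thm: BL}.
\end{proof}

We can now prove the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm: three}]
By Lemma \ref{lem: free}, $\Lambda$ is noetherian, and hence so is the Morita
equivalent algebra $H$. It is finitely generated by Proposition
\ref{prop: growth}(i). Parts (ii) and (iii) of that proposition give
$(1)\iff(3)$.

If $H$ satisfies the Dixmier-Moeglin equivalence, then so does its homomorphic
image $k[\Gamma]$. A polycyclic-by-finite group with this property is
nilpotent-by-finite \cite[Theorem 1.2]{BBS}. Thus $(2)\implies(3)$.

Finally, suppose that $(1)$ and $(3)$ hold. Then $\Lambda$ has finite GK
dimension. By Proposition \ref{prop: cover}, Lemma \ref{lem: free} and Theorem
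\ref{thm: Letzter}, it satisfies the Dixmier-Moeglin equivalence. This property
is Morita invariant \cite{BWY}, so $(2)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Proposition \ref{prop: growth}(ii), $\cL$ is finite-dimensional and $\Gamma$
is finitely generated and nilpotent-by-finite, hence polycyclic-by-finite. The
result follows from Theorem \ref{thm: three} and Proposition
\ref{prop: growth}(iii).
\end{proof}

The $R$-matrix of $H$ was used only to find a finite-dimensional Frobenius left
coideal subalgebra $K$, stable under the adjoint action, with $H/K^+H$
triangular. Finite-dimensional Hopf algebras are Frobenius, so the same proof
gives the following.

\begin{cor}
The conclusions of Theorem \ref{thm: main} remain true if quasitriangularity is
replaced by the existence of a finite-dimensional normal Hopf subalgebra $K$ of
$H$ such that $H/K^+H$ is triangular.
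\end{cor}

\section{Two examples}
In this section we show that the group of grouplike elements controls neither
the growth nor the Dixmier-Moeglin equivalence, once either pointedness or
characteristic zero is dropped from the conjecture of Brown and Stafford.

\begin{prop}
There is a finitely generated noetherian triangular Hopf $k$-algebra $H$ with
$|G(H)|=4$ that has infinite GK dimension and does not satisfy the
Dixmier-Moeglin equivalence.
\end{prop}
\begin{proof}
Let
$$a=\begin{pmatrix}2&1\\3&2\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Then $bab=a^{-1}$, and $\langle a,b,-1\rangle$ is the direct product of an
infinite dihedral group with $\{\pm1\}$. Let
$\Gamma=\mathbb{Z}^2\rtimes\langle a,b,-1\rangle$ and let $F=\{\pm1,\pm b\}$. A
reflection generates its own normalizer in the infinite dihedral group, and $-1$
fixes no nonzero vector. Hence $F$ is its own normalizer in $\Gamma$.

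The group $\Gamma$ is polycyclic. It is not nilpotent-by-finite, since $a$ has
the eigenvalue $2+\sqrt3$. Thus $k[\Gamma]$ is finitely generated and
noetherian, and by \cite[Theorem 1.2]{BBS} it has infinite GK dimension and
fails the Dixmier-Moeglin equivalence.

We identify $k[F]\otimes k[F]$ with the algebra of functions on
$\mathbb{F}_2^2\times\mathbb{F}_2^2$ and let $J(v,w)=(-1)^{v_1w_2}$. This is a
twist, and $H=k[\Gamma]^J$ is triangular with $R=J_{21}J^{-1}$. The bicharacter
$R$ is nondegenerate, so its left tensor factors span $k[F]$. Since $H$ equals
$k[\Gamma]$ as an algebra, it remains to show that $G(H)=F$.

The elements of $F$ are grouplike in $H$, because $F$ is abelian. Let
$x=\sum\lambda_gg$ be grouplike in $H$. Then
$\sum\lambda_g\,g\otimes g=J^{-1}(x\otimes x)J$, so every $g$ in the support of
$x$ lies in $k[F]xk[F]$. This space is spanned by grouplike elements of $H$, and
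so $J(g\otimes g)J^{-1}$ is a symmetric tensor. This says that $g\otimes g$
commutes with $J^{-1}J_{21}=R$. Hence $g$ normalizes $F$, and so $g\in F$. Thus
$x\in k[F]$, and therefore $x\in F$.
\end{proof}

The second example follows the pattern of Lorenz's \cite{Lor}, with an
automorphism of a torus replaced by an additive automorphism of the plane.

\begin{prop}\label{prop: charp}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a
finitely generated noetherian pointed cocommutative Hopf $k$-algebra $H$ with
$G(H)\cong\mathbb{Z}$ that has exponential growth and in which $(0)$ is a
rational prime that is not locally closed.
\end{prop}
\begin{proof}
We give $k[x,y]$ the Hopf structure in which $x$ and $y$ are primitive. The
formulas $\sigma(x)=y$ and $\sigma(y)=x+y^p$ define a Hopf automorphism. Hence
$H=k[x,y][t^{\pm1};\sigma]$, with $t$ grouplike, is a noetherian pointed
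cocommutative Hopf domain with $G(H)=\langle t\rangle$.

Put $y_n=\sigma^n(y)$, so that $y_{-1}=x$ and $y_{n+1}=y_{n-1}+y_n^p$. For
$n\ge0$, the forms of top degree in $y_n$ and $y_{-1-n}$ are $y^{p^n}$ and
$\pm x^{p^n}$. By uniqueness of base $p$ expansions, the finite products
$\prod_{n\in\mathbb{Z}}y_n^{e_n}$ with $0\le e_n<p$ form a basis of $k[x,y]$. In
particular, the $2^n$ elements $y^{e_0}t\,y^{e_1}t\cdots y^{e_{n-1}}t$ with
$e_i\in\{0,1\}$ are linearly independent, so $H$ has exponential growth.

The automorphism $\sigma$ permutes this basis, and every basis element other
than $1$ has an infinite orbit. Thus the only eigenvectors of $\sigma$ are
scalars. The numerator and denominator of a $\sigma$-invariant rational function
in lowest terms are eigenvectors, so $k(x,y)^{\sigma}=k$. Since $\sigma$ has
infinite order, this fixed field is the centre of the quotient division ring of
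$H$. Hence $(0)$ is rational.

Finally, $\sigma$ is defined over $\mathbb{F}_p$, so every point of
$\overline{\mathbb{F}}_p^{\,2}$ has a finite orbit. If $I$ is the ideal of such
an orbit, then $H/IH$ is a matrix ring over a Laurent polynomial ring, so $IH$
is a nonzero prime. These points are Zariski dense in $k^2$, and therefore these
primes intersect in $(0)$.
\end{proof}

\end{document}
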